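\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\mL{\mathcal{L}}
\newcommand\mB{\mathcal{B}}
\newcommand\ld{\lambda}

\begin{document}

\title[Forced waves by a weighted entropy estimate]
{Forced waves for a three-species predator-prey system with nonlocal dispersal: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Guo, Hamel and Wu on forced waves for two competing predators and one prey with nonlocal dispersal in a shifting environment. All the waves are obtained from one half-line problem, which is controlled by an exponentially weighted estimate of Volterra's Lyapunov function. No non-constant upper or lower solution is constructed, and critical speeds require no separate treatment. The proof also removes the smallness conditions on the predation rate, a condition on the growth rates, and the assumption of compactly supported kernels at the critical speeds.
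\end{abstract}

\maketitle

\section{Introduction}

When a habitat is displaced by climate change, the populations living in it may settle into a profile which travels with the habitat. This paper deals with such profiles for the system
\begin{equation}\label{pp}
\begin{cases}
u_t=d_1(J_1*u-u)+r_1u\,[-1-u-kv+aw],\\
v_t=d_2(J_2*v-v)+r_2v\,[-1-hu-v+aw],\\
w_t=d_3(J_3*w-w)+r_3w\,[\alpha(x-st)-bu-bv-w],
\end{cases}
\end{equation}
studied by Guo, Hamel and Wu \cite{GHW}. Here $x,t\in\R$, the predators $u$ and $v$ feed on the prey $w$, and $*$ denotes convolution in $x$. The constants $d_i$, $r_i$ and the shifting speed $s$ are positive, and we always assume that
\begin{equation}\label{c1}
a>1,\qquad b>0,\qquad 0<h,k<1.
\end{equation}
The hypotheses on the kernels are those of \cite{GHW}. For $i=1,2,3$:
\begin{enumerate}
\item[(J1)] $J_i$ is a probability density which is positive on some open subinterval of each of the half-lines $(-\infty,0)$ and $(0,+\infty)$;
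\item[(J2)] $J_i$ has mean zero;
\item[(J3)] $I_i(\ld):=\int_\R J_i(y)e^{\ld y}dy$ is finite on an interval $(\tilde\ld_i,\hat\ld_i)\ni0$, possibly unbounded, and tends to $+\infty$ at both of its ends.
\end{enumerate}
Thus $I_i$ is smooth and strictly convex on this interval and equals $+\infty$ outside it. Moreover $I_i\ge I_i(0)=1$ and $I_i'(0)=0$. As in \cite{GHW}, the function $\alpha$ is continuous and satisfies:
\begin{enumerate}
\item[($\alpha$1)] $\alpha\le\alpha(+\infty)=1$ in $\R$, and $\alpha$ has a finite negative limit at $-\infty$;
\item[($\alpha$2)] $1-\alpha(z)=O(e^{-\rho z})$ as $z\to+\infty$, for some $\rho>0$.
\end{enumerate}

A forced wave is a solution $(u,v,w)=\phi(x-st)$ of \eqref{pp}. The equations for its profile $\phi=(\phi_1,\phi_2,\phi_3)$ are
\begin{equation}\label{TWS}
s\phi_i'+d_i(J_i*\phi_i-\phi_i)+r_i\phi_if_i(z,\phi)=0,\quad z\in\R,\ i=1,2,3,
\end{equation}
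where
\begin{gather*}
f_1(z,\phi):=-1-\phi_1-k\phi_2+a\phi_3,\qquad f_2(z,\phi):=-1-h\phi_1-\phi_2+a\phi_3,\\
f_3(z,\phi):=\alpha(z)-b\phi_1-b\phi_2-\phi_3.
\end{gather*}
Solutions of \eqref{TWS} are understood to be nonnegative, bounded and of class $C^1$. The nonzero nonnegative equilibria of the limiting system at $+\infty$ are
\[
E_1:=(0,0,1),\quad E_2:=(u_p,0,w_p),\quad E_3:=(0,u_p,w_p),\quad E_4:=(u^*,v^*,w^*),
\]
where $u_p:=(a-1)/(ab+1)$, $w_p:=(b+1)/(ab+1)$ and, with $\gamma:=(2-h-k)/(1-hk)$,
\[
(u^*,v^*):=\frac{a-1}{(1-hk)(1+ab\gamma)}\,(1-k,1-h),\qquad w^*:=\frac{1+b\gamma}{1+ab\gamma}.
\]
By a \emph{positive wave connecting $0$ and $E$} we mean a solution of \eqref{TWS} whose three components are positive in $\R$, with $\phi(-\infty)=(0,0,0)$ and $\phi(+\infty)=E$.

For forced waves of a single species, see \cite{bf18} in the case of local diffusion and \cite{lwz18} in the nonlocal case. Predator-prey systems have no comparison principle. Their forced waves are obtained in \cite{choi21,GG,GHW} by applying Schauder's theorem between upper and lower solutions. In \cite{GHW} this takes six different pairs of upper and lower solutions, each subject to six inequalities, together with a method of contracting rectangles for the limit $E_4$. The pairs used at critical speeds require compactly supported kernels. This restriction is still present in the recent work \cite{GHW2} on a homogeneous model. Our purpose is to derive all six theorems of \cite{GHW} from a single, shorter argument.

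We begin the statements with the co-existence state.

\begin{theorem}\label{th:e4}
For every $s>0$ there is a positive wave connecting $0$ and $E_4$.
\end{theorem}

This is \cite[Theorem 1.1]{GHW} without the conditions $b<\min\{1-h,1-k\}/(2a)$ and $b<1/[2(a-1)]$. The latter is assumed throughout \cite{GHW} and is never used here.

For the other states we set, for $\ld>0$ and $i=1,2$,
\[
Q_i(\ld):=\frac{d_i[I_i(\ld)-1]+r_i(a-1)}{\ld},\qquad
R_2(\ld):=\frac{d_2[I_2(\ld)-1]+r_2(1-h)u_p}{\ld}.
\]
These functions tend to $+\infty$ as $\ld\downarrow0$. They also tend to $+\infty$ as $\ld\uparrow\hat\ld_i$ (with $i=2$ for $R_2$), by (J3) if $\hat\ld_i$ is finite and by (J1) otherwise. Hence they attain their infima
\[
s_i^*:=\min_{\ld>0}Q_i(\ld),\qquad s_2^{**}:=\min_{\ld>0}R_2(\ld)=R_2(\ld_2^{**}).
\]

\begin{theorem}\label{th:e1}
A positive wave connecting $0$ and $E_1$ exists if and only if $s\ge\max\{s_1^*,s_2^*\}$.
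\end{theorem}

This contains \cite[Theorems 1.2, 1.4 and 1.5]{GHW}. Compact supports are no longer needed at the critical speed, and the necessity holds without assuming $(\tilde\ld_i,\hat\ld_i)=\R$.

\begin{theorem}\label{th:e2}
A positive wave connecting $0$ and $E_2$ exists only if $s\ge s_2^{**}$. It does exist if, for some $\ld\in(0,2\rho)$,
\begin{equation}\label{ce2}
R_2(\ld)\le s\quad\text{and}\quad d_j[I_j(\ld)-1]\le s\ld\ \text{ for }j=1,3.
\end{equation}
In particular, suppose that $\max\{d_1,d_3\}\le d_2$ and $J_1=J_2=J_3$. Then the wave exists whenever $s\ge R_2(\rho)$. If in addition $\ld_2^{**}<2\rho$, it exists for every $s\ge s_2^{**}$.
\end{theorem}

This contains \cite[Theorems 1.3 and 1.6]{GHW}, which also assume $r_1[1+k(a-1)]\le r_2(1-h)u_p$ and, at the critical speed, $d_1=d_2=d_3$, a compactly supported kernel and $\ld_2^{**}\le\rho$. The statement for $E_3$ follows by symmetry between the predators.

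The idea of the proofs is as follows. We prescribe $\phi=E$ on $[n,+\infty)$ and solve the system on $(-\infty,n)$. Integrating Volterra's Lyapunov function (the entropy) against an exponential weight shows that $\phi$ approaches $E$ at an exponential rate, uniformly in $n$. For $E=E_4$ it only remains to let $n\to+\infty$. A predator which is absent from $E$ could disappear in this limit. To prevent this, we add to its equation a small constant source, which is active only when its weighted mass is less than $1$. A test function made of two exponentials then shows that this mass cannot escape to $+\infty$. The speed enters only through non-strict inequalities, so the critical speeds are included.

Several ingredients are known. The entropy is classical \cite{goh}, and Ducrot, Giletti, Guo and Shimojo \cite{dggs21} used it to prove Liouville-type results for the homogeneous system with local diffusion. The closest estimate we know of is due to Guo and Shimojo \cite{GS}, who combine a relative entropy with an exponential weight to prove the stability of a given wave when all species have the same dispersal. Here a stationary estimate of this type is used to construct the waves. Truncation with a normalization is a standard device, see \cite{bns85}, and so is the use of Laplace transforms for nonlocal wave equations, see \cite{cc04}. Our fixed-point operator is a half-line version of the one in \cite{GHW}. Proposition~\ref{prop:tail} collects facts of a familiar kind, see \cite{choi21,GHW,zlw12}. No result of these papers is used in the proofs.

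\medskip
\noindent{\bf Organization of the paper.} The half-line problem, the entropy estimate and two general properties of solutions are given in Section~2. Sections~3, 4 and~5 contain the proofs of Theorems~\ref{th:e4}, \ref{th:e1} and~\ref{th:e2}, respectively.

\section{Preliminaries}

Fix $s>0$ and $E=(p_1,p_2,p_3)\in\{E_1,E_2,E_4\}$. Let $A:=\{i:p_i=0\}\subset\{1,2\}$ be the set of absent predators, and let $\beta_i:=\lim_{z\to+\infty}f_i(z,E)$. Then $\beta_i=0$ for $i\notin A$ and $\beta_i>0$ for $i\in A$. Indeed, $\beta_1=\beta_2=a-1$ if $E=E_1$, and $\beta_2=(1-h)u_p$ if $E=E_2$. We write
\[
\mL_iH:=sH'+d_i(J_i*H-H)+r_i\beta_iH,\qquad G_i(\ld):=d_i[I_i(\ld)-1]-s\ld+r_i\beta_i.
\]
In all the existence proofs we shall be given numbers $\ld_i$ such that
\begin{equation}\label{H}
\ld_i>0\quad\text{and}\quad G_i(\ld_i)\le0\qquad\text{for }i\in A.
\end{equation}
Since $G_i(0)=r_i\beta_i$ and $G_i'(0)=-s<0$, we can then fix $\mu>0$ so small that $\mu<\min\{2\rho,\hat\ld_1,\hat\ld_2,\hat\ld_3\}$ and
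\begin{equation}\label{mu}
G_i(\mu)\le0\ \text{ for }i\notin A,\qquad G_i(\mu)>0\ \text{ and }\ 2\mu<\ld_i\ \text{ for }i\in A.
\end{equation}
The letter $C$ stands for positive constants which do not depend on $z$ or on the integer $n\ge1$ introduced next.

Let $(M_1,M_2,M_3):=(a,a,1)$ and $\mB:=\prod_{i=1}^3[0,M_i]$. Note that $E\in\mB$. The half-line problem is
\begin{equation}\label{Pn}
\begin{cases}
s\phi_i'+d_i(J_i*\phi_i-\phi_i)+r_i\phi_if_i(z,\phi)+r_i\theta_i=0,& z<n,\ i=1,2,3,\\
\phi=E,& z\ge n,
\end{cases}
\end{equation}
where $\theta_i:=0$ for $i\notin A$, while for $i\in A$ the constant $\theta_i$ depends on $\phi$ through
\begin{equation}\label{theta}
\theta_i:=\max\{1-m_i,0\},\qquad m_i:=\int_{-\infty}^ne^{\mu z}\phi_i(z)\,dz.
\end{equation}

\begin{lemma}\label{la:trunc}
There is $K>0$ such that, for every $n\ge1$, problem \eqref{Pn}--\eqref{theta} has a solution $\phi:\R\to\mB$ whose components are $Ka$-Lipschitz in $\R$ and of class $C^1$ in $(-\infty,n]$. Moreover,
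\begin{equation}\label{low}
\phi_i(z)\ge p_ie^{-K(n-z)}\ \text{ for }z\le n,\qquad \theta_i\le Ce^{-\mu n}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $K>0$ so large that, for each $i$, the function $(sK-d_i)q_i+r_iq_if_i(z,q)$ is nondecreasing in $q_i$ for $z\in\R$ and $q\in\mB$. Let $\Gamma$ be the set of functions $\R\to\mB$ which have $Ka$-Lipschitz components and equal $E$ on $[n,+\infty)$. This set is nonempty, convex, and compact for locally uniform convergence. For $\phi\in\Gamma$, define $\theta_i$ as above and put
\[
F_i[\phi]:=d_iJ_i*\phi_i+(sK-d_i)\phi_i+r_i\phi_if_i(z,\phi)+r_i\theta_i.
\]
If $q\in\mB$ and $q_i=M_i$, then $f_i(z,q)\le-1$ for $i=1,2$, and $f_i(z,q)\le0$ for $i=3$. Hence $M_if_i(z,q)+\theta_i\le0$ in all cases, and the choice of $K$ gives
\[
r_i\theta_i\le F_i[\phi]\le sKM_i.
\]
Now set $P[\phi]:=E$ on $[n,+\infty)$ and
\[
P_i[\phi](z):=p_ie^{-K(n-z)}+\frac1s\int_z^ne^{-K(x-z)}F_i[\phi](x)\,dx,\qquad z\le n.
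\]
Then $0\le P_i[\phi]\le M_i$, and $P_i[\phi]'=KP_i[\phi]-F_i[\phi]/s\in[-Ka,Ka]$ for $z<n$. So $P$ maps $\Gamma$ into itself. It is continuous by dominated convergence, since pointwise convergence in $\Gamma$ is locally uniform. The Schauder--Tychonoff theorem yields a fixed point $\phi$, which solves \eqref{Pn}.

The first bound in \eqref{low} follows from $F_i[\phi]\ge0$. For $i\in A$, the inequality $F_i[\phi]\ge r_i\theta_i$ gives $\phi_i\ge r_i\theta_ie^{-K}/s$ on $[n-2,n-1]$, so that $\theta_ie^{\mu n}\le Cm_i$. Since $m_i<1$ whenever $\theta_i>0$, the second bound follows.
\end{proof}

For each $n$ we fix such a solution $\phi^n$, with associated numbers $m_i^n$ and $\theta_i^n$. The superscript is dropped when $n$ is fixed. With $\xi:=\phi-E$ and $g_i:=\beta_i-f_i(z,\phi)$, the equations in \eqref{Pn} read
\begin{equation}\label{Lphi}
\mL_i\phi_i=r_i\phi_ig_i-r_i\theta_i,\qquad z<n,
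\end{equation}
where
\begin{equation}\label{g}
g_1=\xi_1+k\xi_2-a\xi_3,\quad g_2=h\xi_1+\xi_2-a\xi_3,\quad g_3=1-\alpha+b\xi_1+b\xi_2+\xi_3.
\end{equation}

All our estimates on $\phi^n$ come from one identity. Suppose that $H\ge0$ vanishes on $[n,+\infty)$, is of class $C^1$ in $(-\infty,n]$, and grows at most linearly at $-\infty$. For $0<\ld<\hat\ld_i$, an integration by parts and Tonelli's theorem give
\begin{equation}\label{lap}
\int_{-\infty}^ne^{\ld z}\mL_iH\,dz=G_i(\ld)\int_\R e^{\ld z}H\,dz-d_i\int_n^{+\infty}e^{\ld z}(J_i*H)\,dz,
\end{equation}
the left-hand side being taken as an improper integral. Note that the last term, with its sign, is nonpositive. The entropy estimate is the following.

\begin{lemma}\label{la:ent}
Let $0<\ld<\min\{2\rho,\hat\ld_1,\hat\ld_2,\hat\ld_3\}$ satisfy $G_i(\ld)\le0$ for all $i\notin A$. Then
\[
\int_\R e^{\ld z}|\phi-E|^2dz\le C+C\sum_{i\in A}\Big(\theta_ie^{\ld n}+\max\{G_i(\ld),0\}\int_\R e^{\ld z}\phi_i\,dz\Big).
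\]
\end{lemma}

\begin{proof}
Define
\[
H_i:=\phi_i\ \text{ for }i\in A,\qquad H_i:=\phi_i-p_i-p_i\ln(\phi_i/p_i)\ \text{ for }i\notin A.
\]
By \eqref{low}, each $H_i$ is admissible in \eqref{lap}. If $i\notin A$, then $\beta_i=\theta_i=0$, and the convexity of $t\mapsto t-p_i\ln t$ gives $\mL_iH_i\ge(1-p_i/\phi_i)\mL_i\phi_i$. If $i\in A$, then $H_i=\xi_i$. In both cases \eqref{Lphi} yields
\[
\xi_ig_i\le r_i^{-1}\mL_iH_i+\theta_i,\qquad z<n.
\]
With the weights $(c_1,c_2,c_3):=(b,b,a)$, the predation terms in \eqref{g} cancel:
\begin{align*}
\sum_{i=1}^3c_i\xi_ig_i&=b\,[\xi_1^2+(h+k)\xi_1\xi_2+\xi_2^2]+a\xi_3^2+a(1-\alpha)\xi_3\\
&\ge\kappa|\xi|^2-\frac a2(1-\alpha)^2,
\end{align*}
where $\kappa:=\frac12\min\{b(2-h-k),a\}>0$. We multiply by $e^{\ld z}$, integrate over $(-\infty,n)$ and use \eqref{lap} to obtain
\[
\kappa\int_\R e^{\ld z}|\xi|^2dz\le\frac a2\int_\R e^{\ld z}(1-\alpha)^2dz+\sum_{i=1}^3c_i\Big(\frac{\theta_ie^{\ld n}}{\ld}+\frac{G_i(\ld)}{r_i}\int_\R e^{\ld z}H_i\,dz\Big).
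\]
The first integral on the right is finite because $0<\ld<2\rho$, and the terms with $i\notin A$ are nonpositive. The lemma follows.
\end{proof}

We end this section with two properties of all solutions of \eqref{TWS}. They do not require \eqref{H}.

\begin{proposition}\label{prop:tail}
Every solution $\phi$ of \eqref{TWS} satisfies $\phi(-\infty)=(0,0,0)$. Moreover, there is $C>0$ such that
\begin{equation}\label{har}
\phi_i(x)\le Ce^{C|x-z|}\phi_i(z)\qquad\text{for all }x,z\in\R,\ i=1,2,3.
\end{equation}
In particular, each $\phi_i$ is either positive in $\R$ or identically zero.
\end{proposition}

\begin{proof}
The integral of $\phi_i(\cdot-y)-\phi_i$ over a bounded interval has modulus at most $|y|\sup\phi_i$, and $\int_\R|y|J_i(y)dy<+\infty$. By \eqref{TWS}, the integrals of $\phi_if_i$ over bounded intervals are therefore uniformly bounded. If $\limsup_{z\to-\infty}f_i(z,\phi(z))<0$, it follows that $\phi_i$ is integrable near $-\infty$, and then $\phi_i(-\infty)=0$ because $\phi_i'$ is bounded. This applies first to $i=3$, since $f_3\le\alpha$, and then to $i=1,2$, since $f_i\le-1+a\phi_3$.

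Next, take $\sigma>0$ with $s\sigma\ge d_i-r_if_i(z,\phi(z))$ in $\R$. Then $\omega(z):=e^{-\sigma z}\phi_i(z)$ satisfies
\[
-s\omega'(x)\ge d_i\int_\R J_i(y)e^{-\sigma y}\omega(x-y)\,dy\ge0,
\]
so $\omega$ is nonincreasing. By (J1), there is $\delta>0$ with $c:=\int_{2\delta}^{+\infty}J_i(y)e^{-\sigma y}dy>0$. For $x\in[z,z+\delta]$ we get $-s\omega'(x)\ge d_ic\,\omega(z-\delta)$, whence $s\omega(z)\ge d_ic\,\delta\,\omega(z-\delta)$. Iterating this inequality gives \eqref{har} for $x<z$. For $x\ge z$, the monotonicity of $\omega$ suffices.
\end{proof}

\section{Proof of Theorem~\ref{th:e4}}

The next lemma is stated for all three choices of $E$, since it is used again in Sections~4 and~5.

\begin{lemma}\label{la:lim}
Assume \eqref{H} and
\begin{equation}\label{mb}
\sup_{n\ge1}m_i^n<+\infty\qquad\text{for }i\in A.
\end{equation}
Then
\begin{equation}\label{decay}
|\phi^n(z)-E|\le Ce^{-\mu z/3}\qquad\text{for all }n\ge1,\ z\in\R,
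\end{equation}
and a subsequence of $(\phi^n)$ converges locally uniformly to a solution $\phi^\infty$ of \eqref{TWS} with $\phi^\infty(-\infty)=(0,0,0)$ and $\phi^\infty(+\infty)=E$. The components $\phi_i^\infty$ with $i\notin A$ are positive.
\end{lemma}

\begin{proof}
Lemma~\ref{la:ent} with $\ld=\mu$, together with \eqref{mu}, \eqref{low} and \eqref{mb}, gives $\int_\R e^{\mu x}|\phi^n-E|^2dx\le C$. The function $|\phi^n-E|$ is Lipschitz with constant $\Lambda:=\sqrt3Ka$. If it equals $t$ at $z$, it is therefore at least $t/2$ on $[z,z+t/(2\Lambda)]$, and so $e^{\mu z}t^3\le8\Lambda C$. This is \eqref{decay}.

By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to some $\phi^\infty:\R\to\mB$. Since $\theta_i^n\to0$ by \eqref{low}, dominated convergence in the integrated form of \eqref{Pn} shows that $\phi^\infty$ is of class $C^1$ and solves \eqref{TWS}. From \eqref{decay} we get $\phi^\infty(+\infty)=E$. The remaining assertions follow from Proposition~\ref{prop:tail}.
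\end{proof}

For $E=E_4$ the set $A$ is empty. Conditions \eqref{H} and \eqref{mb} are then void for every $s>0$, and Lemma~\ref{la:lim} proves Theorem~\ref{th:e4}.

\section{Proof of Theorem~\ref{th:e1}}

We first prove two lemmas on the absent predators, valid for both $E_1$ and $E_2$. The first one says that these predators survive the limit $n\to+\infty$.

\begin{lemma}\label{la:pos}
Under \eqref{H} and \eqref{mb}, the function $\phi^\infty$ of Lemma~\ref{la:lim} is a positive wave connecting $0$ and $E$.
\end{lemma}

\begin{proof}
Let $i\in A$. By Proposition~\ref{prop:tail}, it suffices to show that $\phi_i^\infty\not\equiv0$. Consider
\[
\eta(z):=e^{\mu z}-e^{(\mu-\ld_i)n}e^{\ld_iz}.
\]
Since $\mu<\ld_i$, we have $0\le\eta\le e^{\mu z}$ for $z\le n$ and $\eta\le0$ for $z\ge n$. Applying \eqref{lap} to $H=\phi_i^n$ with $\ld=\mu$ and with $\ld=\ld_i$, and using $G_i(\ld_i)\le0$, we find
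\begin{align*}
\int_{-\infty}^n\eta\,\mL_i\phi_i^n\,dz
&=G_i(\mu)m_i^n-G_i(\ld_i)e^{(\mu-\ld_i)n}\!\int_\R e^{\ld_iz}\phi_i^n\,dz-d_i\!\int_n^{+\infty}\!\eta\,(J_i*\phi_i^n)\,dz\\
&\ge G_i(\mu)m_i^n.
\end{align*}
On the other hand, $\mL_i\phi_i^n\le Ce^{-\mu z/3}\phi_i^n$ for $z<n$, by \eqref{Lphi}, \eqref{g} and \eqref{decay}. Hence, for any $z_0\in\R$,
\[
G_i(\mu)m_i^n\le C\int_\R e^{2\mu z/3}\phi_i^n\,dz\le C\int_{-\infty}^{z_0}e^{2\mu z/3}\phi_i^n\,dz+Ce^{-\mu z_0/3}m_i^n.
\]
Recall that $G_i(\mu)>0$, and fix $z_0$ with $Ce^{-\mu z_0/3}\le G_i(\mu)/2$. Since $m_i^n\ge1-\theta_i^n$ and $\theta_i^n\to0$, dominated convergence gives
\[
C\int_{-\infty}^{z_0}e^{2\mu z/3}\phi_i^\infty\,dz\ge\frac{G_i(\mu)}2>0.\qedhere
\]
\end{proof}

The second lemma shows that \eqref{H} is necessary.

\begin{lemma}\label{la:nec}
If there is a positive wave $\phi$ connecting $0$ and $E$, then for each $i\in A$ there is $\ld>0$ with $G_i(\ld)\le0$.
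\end{lemma}

\begin{proof}
The function $\psi:=-\ln\phi_i$ is bounded below, and $|\psi(x)-\psi(z)|\le C(1+|x-z|)$ by \eqref{har}. So $\psi(T)/T\to\ld\in[0,+\infty)$ along some sequence $T\to+\infty$. For each fixed $y\in\R$, along this sequence,
\[
\frac1T\int_0^T[\psi(z)-\psi(z-y)]\,dz=\frac1T\Big(\int_{T-y}^T\psi-\int_{-y}^0\psi\Big)=\frac{y\,\psi(T)+O(1)}T\longrightarrow\ld y.
\]
By Jensen's inequality, the lower limit of $T^{-1}\int_0^Te^{\psi(z)-\psi(z-y)}dz$ is thus at least $e^{\ld y}$. Dividing \eqref{TWS} by $\phi_i$ gives
\[
s\psi'(z)=d_i\int_\R J_i(y)e^{\psi(z)-\psi(z-y)}dy-d_i+r_if_i(z,\phi(z)).
\]
We average this equation over $[0,T]$. Since $f_i(z,\phi(z))\to\beta_i$ as $z\to+\infty$, Fatou's lemma yields $s\ld\ge d_i[I_i(\ld)-1]+r_i\beta_i$, that is, $G_i(\ld)\le0$. Finally, $\ld\ne0$ because $G_i(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:e1}]
Take $E=E_1$, so that $A=\{1,2\}$ and $G_i(\ld)=\ld\,[Q_i(\ld)-s]$ for $i\in A$. The necessity follows from Lemma~\ref{la:nec}.

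Conversely, if $s\ge\max\{s_1^*,s_2^*\}$, then \eqref{H} holds with $\ld_i$ a minimum point of $Q_i$. Fix $n$ and $i\in A$, and suppose that $m_i\ge1$, so that $\theta_i=0$. Since $\xi_1=\phi_1\ge0$, $\xi_2=\phi_2\ge0$ and $\xi_3=\phi_3-1\le0$, we have $g_i\ge\phi_i$ by \eqref{g}. Then \eqref{Lphi} and \eqref{lap} give
\[
r_i\int_\R e^{\ld_iz}\phi_i^2\,dz\le\int_{-\infty}^ne^{\ld_iz}\mL_i\phi_i\,dz\le G_i(\ld_i)\int_\R e^{\ld_iz}\phi_i\,dz\le0.
\]
Hence $\phi_i\equiv0$, which contradicts $m_i\ge1$. Therefore $m_i^n<1$ for all $n$. Thus \eqref{mb} holds, and Lemma~\ref{la:pos} provides the wave.
\end{proof}

\section{Proof of Theorem~\ref{th:e2}}

Take $E=E_2$, so that $A=\{2\}$ and $G_2(\ld)=\ld\,[R_2(\ld)-s]$. The necessity of $s\ge s_2^{**}$ follows from Lemma~\ref{la:nec}.

Now let $\ld\in(0,2\rho)$ satisfy \eqref{ce2}. This means that $G_j(\ld)\le0$ for $j=1,2,3$. In particular $\ld<\hat\ld_j$ for all $j$, and \eqref{H} holds with $\ld_2:=\ld$. Fix $n$ and suppose that $m_2\ge1$. Then $\theta_2=0$, and Lemma~\ref{la:ent} gives $\int_\R e^{\ld z}\phi_2^2\,dz\le C$. Since $2\mu<\ld$, the Cauchy--Schwarz inequality yields
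\[
m_2\le a\int_{-\infty}^0e^{\mu z}dz+\Big(\int_0^{+\infty}e^{(2\mu-\ld)z}dz\Big)^{1/2}\Big(\int_0^{+\infty}e^{\ld z}\phi_2^2\,dz\Big)^{1/2}\le C.
\]
Thus \eqref{mb} holds, and Lemma~\ref{la:pos} provides the wave.

Finally, suppose that $\max\{d_1,d_3\}\le d_2$ and $J_1=J_2=J_3$. If $R_2(\ld)\le s$, then $I_2\ge1$ gives
\[
d_j[I_j(\ld)-1]\le d_2[I_2(\ld)-1]\le s\ld,\qquad j=1,3.
\]
So \eqref{ce2} reduces to $R_2(\ld)\le s$. The choices $\ld=\rho$ and $\ld=\ld_2^{**}$ give the last two assertions of Theorem~\ref{th:e2}.\qed

\end{document}
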